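\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\psdle}{\preccurlyeq}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
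\newcommand{\Del}{\bm{\Delta}}

\title{Matrix concentration inequalities\\ from the full spectrum of the variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a random Hermitian matrix whose conditional variance, in the sense of the method of exchangeable pairs, is dominated by a fixed matrix $\V$. We show that a family of its trace moments is dominated, with constant one, by the same moments of $\gamma\V^{1/2}$, where $\gamma$ is a standard normal variable. The result is a dimension-free tail bound in which each eigenvalue of $\V$ contributes its own Gaussian tail. The comparison also identifies the best constant in the matrix Khintchine inequality for every real exponent $p\ge6$. We extend the tail bound to self-bounded matrices. When $\V$ is a multiple of the identity, we find the exact optimal form of the concentration theorem of Mackey, Jordan, Chen, Farrell and Tropp.
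\end{abstract}

\section{Introduction}

Matrix concentration inequalities bound the extreme eigenvalues of a $d\times d$ random Hermitian matrix $\X$ in terms of a variance. Mackey, Jordan, Chen, Farrell and Tropp \cite{M} derived such bounds from Stein's method of exchangeable pairs, building on the scalar theory of Chatterjee \cite{Cha}. Their principal result \cite[Theorem 4.1]{M} assumes that the conditional variance satisfies $\Del\psdle c\X+v\Id$, where $c,v\ge0$. Its conclusions include
\begin{equation}\label{eq:old}
\Pb\{\lmax(\X)\ge t\}\le d\exp\Big\{\frac{-t^2}{2v+2ct}\Big\},
\qquad \E\lmax(\X)\le\sqrt{2v\log d}+c\log d .
\end{equation}
Paulin, Mackey and Tropp \cite{PMT13,PMT16} extended the method to a larger class of pairs. For independent sums with variance matrix $\V$, the factor $d$ has been replaced by a multiple of the intrinsic dimension $\tr\V/\|\V\|$ \cite{HKZ,Min,Tro}. The best constants that we know are due to Martinez-Taboada and Ramdas \cite{MR}. In all of these bounds, the exponent sees only the largest eigenvalue of the variance.

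The goal of this paper is to let every eigenvalue enter separately. Suppose that $\Del\psdle\V$, and let $v=v_1\ge\dots\ge v_d$ be the eigenvalues of $\V$. Our main result (Theorem~\ref{thm:main}) compares $\X$ with $\gamma\V^{1/2}$. It implies that
\begin{equation}\label{eq:intro-tail}
\Pb\big\{\lmax(\X)\ge\sqrt{t^2+5v}\big\}\le0.34\sum_{j=1}^d\Pb\{\sqrt{v_j}\,\gamma\ge t\}
\qquad\text{for all }t>0 .
\end{equation}
The sum is the union bound for a diagonal Gaussian matrix with variance $\V$, so that model is essentially the worst case for every $\V$. In particular, $\sqrt{v\log d}$ can be replaced by a multiple of $\max_j\sqrt{v_j\log(j+1)}$ (Corollary~\ref{cor:eig}). When $v_j=1/\log(j+1)$, for example, we obtain $\E\lmax(\X)<4$ in every dimension, while the bounds above grow like $\sqrt{\log d}$. To our knowledge, \eqref{eq:intro-tail} is new even for Gaussian and Rademacher series.

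The same comparison gives the best constant in the matrix Khintchine inequality for all real $p\ge6$ (Corollary~\ref{cor:khin}), extending the theorem of Buchholz \cite{Buc01,Buc05} for even integers. We also show that this constant fails for $2<p\le3.38$. The remaining noneven exponents below $6$ are left open. Section~\ref{sec:self} restores the term $c\X$, with constants that are not optimal. Section~\ref{sec:exact} returns to the hypothesis $\Del\psdle c\X+v\Id$ and determines, for all $c$, $v$ and $t$, the smallest function that can multiply $d$ in \eqref{eq:old}.

\subsection{Notation and preliminaries}

Matrices are Hermitian and $d\times d$ unless we say otherwise. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_p$ for the Schatten $p$-norm and $\psdle$ for the semidefinite order. Scalar functions act on matrices through their eigenvalues, and $x_+^k:=(\max\{x,0\})^k$. The letters $\gamma,\gamma_1,\gamma_2,\dots$ denote independent standard normal variables, with density $\phi$ and distribution function $\Phi$.

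We use three standard facts about trace functions; see \cite{Petz}. If $F$ is nondecreasing, then so is $\A\mapsto\tr F(\A)$. If $F$ is convex, then so is $\A\mapsto\tr F(\A)$. If $F$ is continuously differentiable, then
\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm d\rho}\tr F(\A+\rho\B)=\tr[\B\,F'(\A+\rho\B)] .
\end{equation}

\section{Exchangeable pairs of random matrices}

This section fixes the setting and records the one trace inequality on which all of our upper bounds rest.

\subsection{Kernel Stein pairs}

We adopt the framework of \cite{PMT13}, which contains that of \cite{M}.

\begin{defn}[Kernel Stein pair]
Let $(Z,Z')$ be an exchangeable pair in a Polish space, and let $\X=\bm\Psi(Z)$ and $\X'=\bm\Psi(Z')$ for a measurable matrix-valued map $\bm\Psi$. We call $(\X,\X')$ a \emph{kernel Stein pair} if there is a Hermitian matrix $\K=\K(Z,Z')$ such that
\[
\K(Z,Z')=-\K(Z',Z),\qquad \E[\K\mid Z]=\X,\qquad \E\|\K\|^2<\infty .
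\]
For a fixed number $s>0$, the \emph{conditional variance} of the pair is
\[
\Del:=\tfrac14\E\big[s(\X-\X')^2+s^{-1}\K^2\mid Z\big].
\]
\end{defn}

A \emph{matrix Stein pair} with scale factor $\alpha\in(0,1]$ is a square-integrable pair for which $\E[\X-\X'\mid Z]=\alpha\X$. In that case we take $\K=(\X-\X')/\alpha$ and $s=1/\alpha$. Then $\Del=\frac1{2\alpha}\E[(\X-\X')^2\mid Z]$, which is the conditional variance of \cite{M}.

Throughout the paper, our hypothesis is that
\begin{equation}\label{eq:hyp}
\Del\psdle c\X+\V\qquad\text{almost surely},
\end{equation}
where $c\in\R$ and $\V\ne\mathbf 0$ is deterministic. Antisymmetry of the kernel gives $\E\X=\mathbf 0$, so $\V$ is positive semidefinite. We denote its eigenvalues by $v=v_1\ge\dots\ge v_d\ge0$, and we set
\[
\mu:=\max_j\,v_j\log(j+1).
\]
The operator Jensen inequality yields $\X^2\psdle\E[\K^2\mid Z]\psdle4s\Del$. Hence each eigenvalue $x$ of $\X$ obeys
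\begin{equation}\label{eq:bdd}
x^2\le4s(cx+v),
\end{equation}
and $\X$ is almost surely bounded. The pair $(-\X,-\X')$ satisfies \eqref{eq:hyp} with $-c$ in place of $c$. Our results for $c\le0$ therefore cover the minimum eigenvalue in the setting of \cite{M}.

\subsection{Examples}\label{sec:ex}

Two known constructions satisfy \eqref{eq:hyp} with $c=0$. In both, $Z'$ is obtained by resampling one random coordinate of $Z$.

First, let $\X=\sum_k\Y_k$ be a finite sum of independent, centered random matrices. By \cite[Section 2.4]{M}, it belongs to a matrix Stein pair with $\Del=\frac12\sum_k(\Y_k^2+\E\Y_k^2)$. If $\Y_k^2\psdle\A_k^2$ for deterministic $\A_k$, we may take
\begin{equation}\label{eq:V-sum}
\V=\tfrac12\sum\nolimits_k(\A_k^2+\E\Y_k^2).
\end{equation}
For a Rademacher series $\sum_k\varepsilon_k\A_k$, we have $\Del=\sum_k\A_k^2$ exactly.

Second, let $\X=\bH(Z)-\E\bH(Z)$, where $Z$ has finitely many independent coordinates. Assume that $(\bH(z)-\bH(z'))^2\psdle\A_k^2$ whenever $z$ and $z'$ differ only in coordinate $k$. By \cite[Section 2.4]{PMT13}, the matrix $\X$ belongs to a kernel Stein pair for which we may take
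\begin{equation}\label{eq:V-bd}
\V=\tfrac12\sum\nolimits_k\A_k^2 .
\end{equation}

\subsection{A trace inequality with an offset}

The next lemma is a variant of the mean value arguments in \cite[Lemmas 3.4 and 3.7]{M} and \cite[Lemmas 3.2 and 3.4]{PMT13}. The feature that we need is the deterministic offset $\bH$, which cancels in the difference $\M-\M'$ below.

\begin{lemma}[Stein inequality with an offset]\label{lem:stein}
Let $(\X,\X')$ be a kernel Stein pair with $\X$ bounded. Let $h:\R\to\R$ be a function whose derivative is nonnegative and convex. For $\theta\ge0$ and a deterministic matrix $\bH$, set $\M:=\theta\X+\bH$. Then
\[
\E\tr[\X\,h(\M)]\le\theta\,\E\tr[\Del\,h'(\M)].
\]
\end{lemma}

\begin{proof}
Put $\M':=\theta\X'+\bH$ and $\D:=\X-\X'$. The properties of the kernel give
\begin{equation}\label{eq:sym}
\E\tr[\X h(\M)]=\E\tr[\K h(\M)]=\tfrac12\E\tr[\K(h(\M)-h(\M'))].
\end{equation}
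Let $(a_i,\mathbf p_i)$ and $(b_j,\mathbf q_j)$ be orthonormal eigensystems of $\M$ and $\M'$. Define $\delta_{ij}:=\int_0^1h'(\rho a_i+(1-\rho)b_j)\dd\rho$. Then $0\le\delta_{ij}\le\frac12(h'(a_i)+h'(b_j))$, and
\[
\mathbf p_i^*(h(\M)-h(\M'))\mathbf q_j=\delta_{ij}(a_i-b_j)\,\mathbf p_i^*\mathbf q_j=\theta\,\delta_{ij}\,\mathbf p_i^*\D\mathbf q_j .
\]
It follows that
\begin{align*}
\tr[\K(h(\M)-h(\M'))]
&\le\theta\sum_{i,j}\frac{h'(a_i)+h'(b_j)}2\cdot\frac{s|\mathbf p_i^*\D\mathbf q_j|^2+s^{-1}|\mathbf p_i^*\K\mathbf q_j|^2}2\\
&=\frac\theta4\tr\big[(s\D^2+s^{-1}\K^2)(h'(\M)+h'(\M'))\big].
\end{align*}
Insert this bound into \eqref{eq:sym}. By exchangeability, the terms containing $h'(\M)$ and $h'(\M')$ have the same expectation. Conditioning on $Z$ produces $\Del$.
\end{proof}

\section{Gaussian comparison for random matrices}\label{sec:main}

Our main theorem concerns the nonnegative, nondecreasing functions
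\[
f_r(x):=x_+\,(x^2-r^2)_+^{5/2}\qquad\text{for }r\ge0 .
\]
Each of them vanishes below its threshold $r$.

\begin{thm}[Gaussian comparison]\label{thm:main}
Let $(\X,\X')$ be a kernel Stein pair that satisfies \eqref{eq:hyp} with $c\le0$. Then, for every $r\ge0$,
\begin{equation}\label{eq:main}
\E\tr f_r(\X)\le\E\tr f_r(\gamma\V^{1/2})=\frac{15}2\sum_{j=1}^dv_j^3\,\e^{-r^2/(2v_j)} .
\end{equation}
Terms with $v_j=0$ are read as zero.
\end{thm}

The inequality is sharp for every $\V$ and $r$. Indeed, the Rademacher series $n^{-1/2}\sum_{k\le n}\varepsilon_k\V^{1/2}$ has $\Del=\V$, and it converges in law to $\gamma\V^{1/2}$.

For scalar sums, the use of truncated powers in place of exponentials goes back to Eaton \cite{Eat} and was developed by Pinelis \cite{Pin} and Bentkus \cite{Ben}. Kumar and Meka \cite{KM} have recently used $x_+^3$ to prove deterministic trace inequalities. Offsets inside a trace exponential are familiar from the approach through Lieb's theorem \cite{Tro}, and they appear in the entropy method of Ercan \cite{Erc}. The new step here is to average over the offsets $\beta\V$ with the weight $\e^{-\beta}$. We give the proof in Section~\ref{sec:pf-main}, after the applications.

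\subsection{Application: The maximum eigenvalue}

Define
\[
S(t):=\sum_{j:\,v_j>0}\Pb\{\sqrt{v_j}\,\gamma\ge t\}
\qquad\text{and}\qquad t_*:=\min\{t\ge0:S(t)\le1\}.
\]
The estimate $\Pb\{\gamma\ge x\}\le\frac12\e^{-x^2/2}$ shows that $t_*^2\le\min\{2v\log d,\,4\mu\}$.

\begin{cor}[Dimension-free concentration]\label{cor:eig}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{align}
\Pb\big\{\lmax(\X)\ge\sqrt{t^2+5v}\big\}&\le0.34\,S(t)&&\text{for }t\ge0,\label{eq:tail}\\
\Pb\{\lmax(\X)\ge t\}&\le1.64\,\frac{\sqrt v}t\cdot\frac{\tr\V^3}{v^3}\cdot\e^{-t^2/(2v)}&&\text{for }t\ge\sqrt{5v}.\label{eq:intdim}
\end{align}
Furthermore,
\begin{equation}\label{eq:mean}
\E\lmax(\X)_+^2\le t_*^2+6v\le4\mu+6v .
\end{equation}
For every $\V$, the supremum of $\E\lmax(\X)_+^2$ over Rademacher series with $\Del=\V$ is at least $t_*^2-v$.
\end{cor}

\begin{proof}
Let $r\ge0$ and $\bar r:=\sqrt{r^2+5v}$. Since $f_r(\bar r)=\bar r(5v)^{5/2}$, Markov's inequality and \eqref{eq:main} give
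\begin{equation}\label{eq:raw}
\Pb\{\lmax(\X)\ge\bar r\}\le\frac{15}{2\cdot5^{5/2}}\cdot\frac{\sqrt v}{\bar r}\sum_j\Big(\frac{v_j}v\Big)^3\e^{-r^2/(2v_j)} .
\end{equation}
The numerical factor is less than $0.1342$. To obtain \eqref{eq:intdim}, take $\bar r=t$ and bound each exponential by $\e^{5/2}\e^{-t^2/(2v)}$. To obtain \eqref{eq:tail}, take $r=t$. Birnbaum's bound \cite{Bir} implies $\Pb\{\gamma\ge x\}\ge\phi(x)/\sqrt{x^2+4}$ for $x\ge0$, so
\[
\e^{-t^2/(2v_j)}\le\sqrt{2\pi}\,\bar r\,v_j^{-1/2}\,\Pb\{\sqrt{v_j}\,\gamma\ge t\}.
\]
It remains to note that $0.1342\sqrt{2\pi}<0.34$.

The function $\e^{x^2/2}\Pb\{\gamma\ge x\}$ is decreasing. Hence
\begin{equation}\label{eq:decay}
S\big(\sqrt{t^2+z}\big)\le\e^{-z/(2v)}S(t)\qquad\text{for }t,z\ge0 .
\end{equation}
Integrating \eqref{eq:tail}, we reach
\[
\E\lmax(\X)_+^2\le t_*^2+5v+0.34\int_0^\infty S\big(\sqrt{t_*^2+z}\big)\dd z\le t_*^2+5.68\,v .
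\]

For the last claim, we may assume that $t_*>0$, so $S(t_*)=1$. In an eigenbasis of $\V$, let $\G:=\operatorname{diag}(\sqrt{v_j}\,\gamma_j)$. This matrix is a limit in law of Rademacher series with $\Del=\V$, and
\begin{equation}\label{eq:lower}
\Pb\{\lmax(\G)\ge t\}\ge1-\e^{-S(t)} .
\end{equation}
By \eqref{eq:decay}, we have $S(\sqrt{t_*^2-z})\ge\e^{z/(2v)}$ for $0\le z\le t_*^2$. Therefore
\[
\E\lmax(\G)_+^2\ge t_*^2-\int_0^\infty\exp\{-\e^{z/(2v)}\}\dd z\ge t_*^2-2v/\e .
\]
Fatou's lemma completes the argument.
\end{proof}

Thus, for each $\V$, the largest possible value of $\E\lmax(\X)_+^2$ is determined within an additive error of $7v$. Likewise, \eqref{eq:lower} shows that \eqref{eq:tail} is optimal up to its constant and the shift $5v$. We do not know whether the shift can be removed at the price of a larger constant.

With the choices \eqref{eq:V-sum} and \eqref{eq:V-bd}, Corollary~\ref{cor:eig} becomes a matrix Hoeffding inequality and a matrix bounded differences inequality. For the Hoeffding setting, \cite[Section 5]{MR} gives the tail bound $\frac{\e}{\e-1}(\tr\V/v)\,\e^{-t^2/(2v)}$, which also controls the running maximum of the partial sums. For the full sum, even the weakened form \eqref{eq:intdim} is smaller throughout its range. It gains a factor of order $\sqrt v/t$, and it replaces $\tr\V/v$ by $\tr\V^3/v^3$.

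Dimension-free bounds with the weights $\sqrt{\log(j+1)}$ are known for Gaussian matrices with independent entries \cite{vH,LvHY}. The estimates from free probability \cite{BBvH} apply to general Gaussian series. Both kinds of result use more information than $\V$, and they can be smaller than \eqref{eq:mean} for particular models.

\subsection{Application: Matrix Khintchine inequality}

Integration over the threshold turns \eqref{eq:main} into a moment inequality. This way of raising an exponent is due to Aizenman and Lieb \cite{AL}.

\begin{cor}[Matrix Khintchine with the best constant]\label{cor:khin}
Let $p\ge6$ be a real number. If a kernel Stein pair satisfies $\Del\psdle\V$, then
\begin{equation}\label{eq:khin}
\E\|\X\|_p^p\le\E|\gamma|^p\cdot\tr\V^{p/2}.
\end{equation}
In particular, let $(\B_k)$ be a finite sequence of complex matrices of a common rectangular size, and let $(\varepsilon_k)$ be independent Rademacher or standard normal variables. Then
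\begin{equation}\label{eq:rect}
\E\Big\|\sum_k\varepsilon_k\B_k\Big\|_p^p\le\frac{\E|\gamma|^p}2\Big[\Big\|\Big(\sum_k\B_k\B_k^*\Big)^{1/2}\Big\|_p^p+\Big\|\Big(\sum_k\B_k^*\B_k\Big)^{1/2}\Big\|_p^p\Big].
\end{equation}
The constant is optimal in both inequalities.
\end{cor}

\begin{proof}
We have $f_0(x)=x_+^6$. For $p>6$,
\[
\int_0^\infty f_r(x)\,r^{p-7}\dd r=x_+^p\int_0^1(1-z^2)^{5/2}z^{p-7}\dd z ,
\]
and the last integral is finite and positive. So Theorem~\ref{thm:main} gives $\E\tr\X_+^p\le\E\gamma_+^p\cdot\tr\V^{p/2}$ for all $p\ge6$. Adding the same bound for $-\X$ proves \eqref{eq:khin}.

For Rademacher coefficients, \eqref{eq:rect} is \eqref{eq:khin} applied to the series with the Hermitian coefficients
\begin{equation}\label{eq:dil}
\A_k=\begin{bmatrix}\mathbf 0&\B_k\\ \B_k^*&\mathbf 0\end{bmatrix}.
\end{equation}
The normal case follows from the central limit theorem and Fatou's lemma. The scalar sums $n^{-1/2}\sum_{k\le n}\varepsilon_k$ show that the constant cannot be reduced.
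\end{proof}

The inequality \eqref{eq:rect} with an unspecified constant is due to Lust-Piquard \cite{LP}. Buchholz \cite{Buc01,Buc05} found the best constant for even integers $p$ by estimating the terms in a moment expansion. The method of \cite[Corollary 7.3]{M} applies to real $p\ge3$, but it gives $(p-1)^{p/2}$, which exceeds $\E|\gamma|^p$ by a factor exponential in $p$. We have found no earlier determination of the best constant at a noneven exponent $p>2$.

\begin{rem}[Smaller exponents]
The scalar theory suggests that \eqref{eq:khin} should hold for all $p\ge2$, and that \eqref{eq:main} should hold for every convex function with a convex second derivative. Both statements are false. Let $\B_1,\dots,\B_n$ be the standard basis of $\R^{1\times n}$. The Rademacher series with the coefficients \eqref{eq:dil} has
\[
\|\X\|_p^p=2n^{p/2}\qquad\text{and}\qquad\tr\V^{p/2}=n^{p/2}+n .
\]
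For $p>2$, letting $n\to\infty$ shows that the best constant in \eqref{eq:khin} is at least $2$. Hence \eqref{eq:khin} fails for $2<p<p_0$, where $p_0\approx3.384$ solves $\E|\gamma|^{p_0}=2$. This range includes the function $|x|^3$. We have not settled the exponents in $[p_0,4)\cup(4,6)$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}: Gaussian comparison}\label{sec:pf-main}

The argument is guided by the identity
\begin{equation}\label{eq:persp}
\int_{-\infty}^\infty(z+\beta w)_+^3\,\e^{-\beta}\dd\beta=6w^3\e^{z/w}\qquad\text{for }w>0 .
\end{equation}
If $\X$ commuted with $\V$, averaging $\tr(\theta\X+\beta\V)_+^3$ in this way would tilt the direction of variance $v_j$ by its own parameter $\theta/v_j$. The Laplace transform method must use a single parameter for all directions. Since the average involves only linear combinations of $\X$ and $\V$, Lemma~\ref{lem:stein} applies to it without any commutativity.

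\subsubsection{A differential inequality}

Fix $r\ge0$. For $\theta,\beta\ge0$, define
\[
\M:=\theta\X+\beta\V-\tfrac12(r^2+\theta^2)\Id,\qquad
N(\theta,\beta):=\E\tr\M_+^2,\qquad
U(\theta):=\int_0^\infty\E\tr\M_+^3\;\e^{-\beta}\dd\beta .
\]
The matrix $\X$ is bounded, so the traces below grow at most polynomially in $\beta$, locally uniformly in $\theta$. We may therefore differentiate under the integrals. By \eqref{eq:deriv},
\begin{equation}\label{eq:Uprime}
U'(\theta)=3\int_0^\infty\big(\E\tr[\X\M_+^2]-\theta N(\theta,\beta)\big)\e^{-\beta}\dd\beta,
\qquad \partial_\beta N=2\E\tr[\V\M_+].
\end{equation}
Apply Lemma~\ref{lem:stein} with $h(x)=x_+^2$, and then use \eqref{eq:hyp}:
\[
\E\tr[\X\M_+^2]\le2\theta\E\tr[\Del\M_+]\le2c\theta\E\tr[\X\M_+]+\theta\,\partial_\beta N .
\]
We claim that $\E\tr[\X\M_+]\ge0$. Write $\M=\theta\X+\bH$ with $\bH$ deterministic. The function $\rho\mapsto\tr(\rho\X+\bH)_+^2$ is convex, so its derivative at $\theta$ is at least its derivative at $0$. That is, $\tr[\X\M_+]\ge\tr[\X\bH_+]$, and the right-hand side has mean zero.

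Since $c\le0$, we may drop the term containing $c$. The integrand in \eqref{eq:Uprime} is then bounded by an exact derivative in $\beta$:
\begin{equation}\label{eq:diffineq}
U'(\theta)\le3\theta\int_0^\infty\partial_\beta\big(N(\theta,\beta)\,\e^{-\beta}\big)\dd\beta=-3\theta\,N(\theta,0).
\end{equation}

\subsubsection{Integrating the inequality}

Because $U\ge0$, integration of \eqref{eq:diffineq} over $[0,\infty)$ gives
\begin{equation}\label{eq:int}
\int_0^\infty3\theta\,\E\tr\big(\theta\X-\tfrac12(r^2+\theta^2)\Id\big)_+^2\dd\theta\le U(0).
\end{equation}
At $\theta=0$ the matrix $\M$ is deterministic, and \eqref{eq:persp} yields $U(0)=6\sum_jv_j^3\e^{-r^2/(2v_j)}$.

We compute the left-hand side of \eqref{eq:int} one eigenvalue at a time. An eigenvalue $x\le r$ contributes nothing. For $x>r$, put $R:=\sqrt{x^2-r^2}\le x$. Then
\[
\int_0^\infty3\theta\big(\theta x-\tfrac12(r^2+\theta^2)\big)_+^2\dd\theta
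=\frac34\int_{x-R}^{x+R}\theta\,\big(R^2-(\theta-x)^2\big)^2\dd\theta=\frac45\,xR^5=\frac45f_r(x).
\]
So \eqref{eq:int} states that $\E\tr f_r(\X)\le\frac{15}2\sum_jv_j^3\e^{-r^2/(2v_j)}$. Finally, for $w>0$, the substitution $z=(x^2-r^2)/2$ shows that
\[
\E f_r(\sqrt w\,\gamma)=\frac{\e^{-r^2/(2w)}}{\sqrt{2\pi w}}\int_0^\infty(2z)^{5/2}\e^{-z/w}\dd z=\frac{15}2w^3\e^{-r^2/(2w)} .
\]
This proves Theorem~\ref{thm:main}. \qed

\section{Concentration for self-bounded random matrices}\label{sec:self}

When $c>0$, the upper tail need not be Gaussian. We can still assign each eigenvalue of $\V$ its own Bernstein-type tail.

\begin{thm}[Dimension-free concentration with self-bounding]\label{thm:self}
Let $(\X,\X')$ be a kernel Stein pair that satisfies \eqref{eq:hyp} with $c>0$. Then, for all $t>0$,
\[
\Pb\Big\{\lmax(\X)\ge t+\frac{2v}t+8c\Big\}\le\frac34\,T(t)
\qquad\text{for}\quad T(t):=\sum_{j=1}^d\frac{v_j}{v+4ct}\exp\Big\{\frac{-t^2}{2v_j+12ct}\Big\}.
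\]
Furthermore,
\[
\E\lmax(\X)\le4\sqrt\mu+32\,c\log\big(\e+c^{-2}\tr\V\big).
\]
\end{thm}

In contrast with \eqref{eq:old}, neither term in the last bound depends on $d$. The proof follows Section~\ref{sec:pf-main}, except that the deterministic shift $\theta^2/2$ is replaced by a compound Poisson process.

\begin{proof}
Fix $t>0$. Let $(\ell_i)$ be a Poisson process on $[0,t]$ with intensity $1/c$, and let $\zeta,\zeta_1,\zeta_2,\dots$ be independent standard exponential variables. For $0\le\theta\le t$, define
\[
J_\theta:=c\sum_{\ell_i>\theta}\ell_i\zeta_i,\qquad
F_\theta(z):=\E(z+J_\theta-t^2)_+^3,\qquad
h_\theta(z):=\E F_\theta'(z+c\theta\zeta).
\]
The function $h_\theta$ is a mixture of translates of $3z_+^2$. It is therefore convex, and its derivative is nonnegative and convex. Integration by parts gives $\E g(z+a\zeta)-g(z)=a\E g'(z+a\zeta)$ for $g=F_\theta$ and $g=F_\theta'$. Consequently,
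\begin{equation}\label{eq:Fh}
\partial_\theta F_\theta(z)=-\frac1c\big[\E F_\theta(z+c\theta\zeta)-F_\theta(z)\big]=-\theta h_\theta(z)
\qquad\text{and}\qquad h_\theta-c\theta h_\theta'=F_\theta' .
\end{equation}

Now set $\M:=\theta\X+\beta\V$ and $U(\theta):=\int_0^\infty\E\tr F_\theta(\M)\,\e^{-\beta}\dd\beta$. Lemma~\ref{lem:stein} and \eqref{eq:hyp} imply that $\E\tr[\X h_\theta(\M)]\le\theta\E\tr[(c\X+\V)h_\theta'(\M)]$. By the second identity in \eqref{eq:Fh}, this bound reads
\[
\E\tr[\X F_\theta'(\M)]\le\theta\E\tr[\V h_\theta'(\M)]=\theta\,\partial_\beta\E\tr h_\theta(\M).
\]
Using the first identity in \eqref{eq:Fh} and integrating in $\beta$ as in \eqref{eq:diffineq}, we find that
\[
U'(\theta)\le-\theta\E\tr h_\theta(\theta\X)\le-\theta d\,h_\theta(0)=d\,\partial_\theta F_\theta(0).
\]
The middle step is Jensen's inequality with $\E\X=\mathbf 0$. Integrate over $[0,t]$, and note that $F_t(z)=(z-t^2)_+^3$. Since $\V$ is positive semidefinite and $F_t$ is nondecreasing,
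\[
t^3\E\tr(\X-t\Id)_+^3\le U(t)\le U(0)-dF_0(0)=\sum_j[\varphi(v_j)-\varphi(0)],
\]
where $\varphi(w):=\int_0^\infty F_0(\beta w)\e^{-\beta}\dd\beta$.

Put $w_j:=v_j+4ct$. The function $\varphi$ is convex and nonnegative, so $\varphi(v_j)-\varphi(0)\le(v_j/w_j)\varphi(w_j)$. For $w>ct$, identity \eqref{eq:persp} and the exponential formula for Poisson processes give
\[
\varphi(w)\le6w^3\e^{-t^2/w}\E\e^{J_0/w},\qquad
\log\E\e^{J_0/w}=\int_0^t\frac{\ell\dd\ell}{w-c\ell}\le\frac{t^2}{2(w-ct)} .
\]
Moreover,
\[
\frac1{w_j}-\frac1{2(w_j-ct)}=\frac{v_j+2ct}{2(v_j+3ct)(v_j+4ct)}\ge\frac1{2(v_j+6ct)} .
\]
Together, these estimates show that
\begin{equation}\label{eq:cube}
\E\tr(\X-t\Id)_+^3\le6\,(v/t+4c)^3\,T(t).
\end{equation}
Markov's inequality delivers the tail bound.

For the mean, choose $t=\sqrt{8\mu}+24c\log(\e+c^{-2}\tr\V)$. The $j$th exponential in $T(t)$ is at most
\[
\e^{-t^2/(4v_j)}+\e^{-t/(24c)}\le(j+1)^{-2}+c^2/\tr\V ,
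\]
and its coefficient is at most $\min\{1,v_j/(96c^2)\}$. Hence $T(t)<1$, and \eqref{eq:cube} gives $\E\lmax(\X)\le t+2v/t+8c$. The claim follows because $v\le\mu/\log2$.
\end{proof}

\section{The optimal tail bound for a scalar variance}\label{sec:exact}

We turn to the hypothesis of \cite[Theorem 4.1]{M}, namely $\V=v\Id$. Here the extremal problem can be solved exactly. Write $\tau(x):=v+cx$, where $c$ may have either sign. If $t>0$ and $\tau(t)\le0$, then \eqref{eq:bdd} shows that $\X$ has no eigenvalue in $[t,\infty)$. So we fix $t>0$ with $\tau(t)>0$.

For $x\le t$, introduce the convergent integral
\begin{equation}\label{eq:k}
k(x):=\int_0^\infty\exp\Big\{x\eta(\rho)-v\int_0^\rho\eta(z)\dd z\Big\}\dd\rho,
\qquad\text{where}\quad\eta(\rho):=\int_0^\rho\e^{-cz}\dd z .
\end{equation}
Let $u$ be the positive root of $u(u+t+2c)=2v$. Set $y:=t-2\tau(t)/t$ and $t_0:=c+\sqrt{c^2+v}$. Define
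\[
Q(t):=\begin{cases}u/(t+u),&t\le t_0,\\[2pt] \big[1+t\,k(y)+\tau(t)\,k'(y)\big]^{-1},&t>t_0.\end{cases}
\]

\begin{thm}[Optimal tail bound]\label{thm:exact}
Let $n_t(\X)$ be the number of eigenvalues of $\X$ in $[t,\infty)$. Over all kernel Stein pairs in dimension $d$ with $\Del\psdle c\X+v\Id$,
\[
\sup\E n_t(\X)=d\,Q(t)
\]
and
\[
1-(1-Q(t))^d\le\sup\Pb\{\lmax(\X)\ge t\}\le\min\{1,\,d\,Q(t)\}.
\]
The same statements hold when the suprema are restricted to matrix Stein pairs.
\end{thm}

Taking $d=1$, we see that $Q$ is the smallest function for which a bound of the form $d\,Q(t)$ is valid. It is therefore no larger than any of the tail functions in \cite[Theorem 4.1]{M} or \cite[Theorem 3.1]{PMT13}, and it also sharpens the scalar result \cite[Theorem 1.5(ii)]{Cha}. The two bounds on the probability differ by a factor of at most $\e/(\e-1)$, and their ratio tends to one as $d\,Q(t)\to0$.

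When $c=0$ and $v=1$, we have $k=\Phi/\phi$. For $t>1$, the formula becomes
\[
Q(t)=\frac{\phi(y)}{2\phi(y)+(t+y)\Phi(y)}\qquad\text{with }y=t-\frac2t .
\]
Thus $Q(t)\sim\frac{\e^2}2\Pb\{\gamma\ge t\}$ as $t\to\infty$, which is smaller than $\e^{-t^2/2}$ by a factor of order $t$. The constant $\e^2/2$ also occurs in Bentkus's inequalities for scalar martingales \cite{Ben}.

We prove the upper bounds now. The extremal pairs are constructed in Appendix~\ref{app}.

\subsection{Proof of Theorem~\ref{thm:exact}: Upper bounds}

Let $h$ have a nonnegative convex derivative, let $L\in\R$, and put $F(x):=L+xh(x)-\tau(x)h'(x)$. Lemma~\ref{lem:stein} with $\theta=1$ and $\bH=\mathbf 0$ gives $\E\tr F(\X)\le dL$. If $F\ge0$ on $\R$ and $F\ge F(t)>0$ on $[t,\infty)$, it follows that
\begin{equation}\label{eq:dual}
\Pb\{\lmax(\X)\ge t\}\le\E n_t(\X)\le dL/F(t).
\end{equation}
It remains to choose $h$ and $L$.

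\subsubsection{Small thresholds}

Suppose that $t\le t_0$. Set $a:=(t+u)(t+2c+2u)$, which is positive because $t+2c+u=2v/u$. Take $L:=ua$ and $h(x):=a-(t-x)_+^2$. For $x\ge t$, we have $F(x)=a(x+u)$. For $x\le t$, the equation defining $u$ gives $x(t-x)+2\tau(x)=(x+u)(t+2c+u-x)$, and so
\[
F(x)=(x+u)\big[a-(t-x)(t+2c+u-x)\big]=(x+u)^2(2t+2c+2u-x)\ge0 .
\]
Thus \eqref{eq:dual} applies, with $L/F(t)=u/(t+u)$.

\subsubsection{Large thresholds}

Suppose that $t>t_0$. Then $t>2c$, and $\tau(y)=\tau(t)(t-2c)/t>0$. By \eqref{eq:k}, the function $k$ and all of its derivatives are positive. Since $\eta'=1-c\eta$, the $\rho$-derivative of the integrand in \eqref{eq:k} equals $x-\tau(x)\eta(\rho)$ times the integrand. Integrating over $\rho$ yields
\begin{equation}\label{eq:ode}
\tau(x)k'(x)-xk(x)=1 .
\end{equation}
Let $h=k$ on $(-\infty,y]$, and continue $h$ to the right by the second-order Taylor polynomial of $k$ at $y$. Then $h'$ is positive and convex. Take $L:=1$.

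By \eqref{eq:ode}, $F$ vanishes on $(-\infty,y]$. It is continuously differentiable, and it is a cubic polynomial on $[y,\infty)$. Its second derivative jumps by $\tau(y)k'''(y)$ at $y$, so
\[
F(x)=\tfrac12\tau(y)k'''(y)(x-y)_+^2+\tfrac12k''(y)(x-y)_+^3 .
\]
In particular, $F$ is nonnegative and nondecreasing. To evaluate $F(t)$, put $\ell:=t-y$ and use $t\ell=2\tau(t)$:
\begin{align*}
F(t)&=1+t\big[k(y)+\ell k'(y)+\tfrac12\ell^2k''(y)\big]-\tau(t)\big[k'(y)+\ell k''(y)\big]\\
&=1+tk(y)+\tau(t)k'(y).
\end{align*}
This number is $1/Q(t)$, so \eqref{eq:dual} gives the upper bounds. \qed

\appendix
\section{Proof of Theorem~\ref{thm:exact}: Extremal pairs}\label{app}

It suffices to construct scalar Stein pairs $(\xi,\xi')$ with $\Delta\le\tau(\xi)$ for which $\Pb\{\xi=t\}$ approaches $Q(t)$. Indeed, $\X=\xi\Id$ then shows that $\sup\E n_t(\X)\ge d\,Q(t)$.

For the lower bound on the probability, place independent copies $\xi_1,\dots,\xi_d$ on the diagonal of $\X$. Form $\X'$ by updating one uniformly chosen entry according to the conditional law of $\xi'$ given $\xi$. If the scalar pair has scale factor $\alpha$, this is a matrix Stein pair with scale factor $\alpha/d$. Its conditional variance is $\operatorname{diag}(\Delta(\xi_j))\psdle c\X+v\Id$, and $\Pb\{\lmax(\X)\ge t\}\ge1-(1-\Pb\{\xi=t\})^d$.

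\subsection{Small thresholds}

Suppose that $t\le t_0$, which means that $t^2-2ct\le v$. Let $\xi$ be the centered variable with values $t$ and $-u$, so that $\Pb\{\xi=t\}=Q(t)$. Let $\xi'$ be an independent copy. Then $\alpha=1$ and $\Delta=(\xi^2+tu)/2$. The equation defining $u$ gives
\[
2\tau(-u)=u(t+u)\qquad\text{and}\qquad2\tau(t)=(t+u)(u+2c).
\]
Hence $\Delta\le\tau(\xi)$ provided that $u\ge t-2c$. This condition holds, since otherwise $2v=u(u+t+2c)<2t(t-2c)\le2v$.

\subsection{Large thresholds}

Suppose that $t>t_0$. We use a birth--death chain. Fix $b<\min\{y,0\}$ with $\tau(b)>0$. Let $b=x_0<x_1<\dots<x_n=y$ be a grid with spacing $\epsilon=(y-b)/n$, and let $x_{n+1}:=t$. Write $\ell_i:=x_i-x_{i-1}$. Starting from $\pi_{n+1}:=1$ and $m_{n+1}:=t$, define for $i=n,\dots,1$
\[
\pi_i:=m_{i+1}\,\frac{\ell_i+\ell_{i+1}}{2\tau(x_i)-x_i\ell_i},\qquad
m_i:=m_{i+1}+x_i\pi_i=m_{i+1}\,\frac{2\tau(x_i)+x_i\ell_{i+1}}{2\tau(x_i)-x_i\ell_i}.
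\]
Finally, set $\pi_0:=m_1/|b|$. All of these numbers are positive when $n$ is large. The only factor that needs checking is the numerator at $i=n$, which equals
\[
2\tau(y)+y(t-y)=4\tau(t)(t^2-2ct-v)/t^2>0 .
\]

Let $P:=\sum_i\pi_i$. For a small $\alpha>0$, give each of the points $(x_{i-1},x_i)$ and $(x_i,x_{i-1})$ the probability $\alpha m_i/(\ell_iP)$, for $1\le i\le n+1$. Place the remaining mass on the diagonal so that $\Pb\{\xi=x_i\}=\pi_i/P$. The pair $(\xi,\xi')$ is exchangeable. With terms containing $m_0$ or $m_{n+2}$ read as zero,
\[
\E[\xi-\xi'\mid\xi=x_i]=\alpha\,\frac{m_i-m_{i+1}}{\pi_i}=\alpha x_i,
\qquad
\Delta(x_i)=\frac{m_i\ell_i+m_{i+1}\ell_{i+1}}{2\pi_i}.
\]
The recursion and the choice of $y$ give $\Delta(x_i)=\tau(x_i)$ for $1\le i\le n+1$. Also, $\Delta(b)=|b|\epsilon/2\le\tau(b)$ for large $n$. The pair is therefore admissible, and $\Pb\{\xi=t\}=1/P$.

We now let $n\to\infty$. First,
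\[
\pi_n\to\frac{\tau(t)}{\tau(y)}\qquad\text{and}\qquad m_n\to m_*:=t+\frac{y\,\tau(t)}{\tau(y)} .
\]
Uniformly for $1\le i<n$, we have $m_i/m_{i+1}=1+\epsilon x_i/\tau(x_i)+O(\epsilon^2)$ and $\pi_i=\epsilon m_{i+1}/\tau(x_i)+O(\epsilon^2)$. Put $w(x):=\exp\{-\int_0^xz\dd z/\tau(z)\}$. Then $m_i=m_*w(x_i)/w(y)+O(\epsilon)$, and
\[
P\to1+\frac{\tau(t)}{\tau(y)}+\frac{m_*}{w(y)}\Big[\int_b^y\frac{w(x)}{\tau(x)}\dd x+\frac{w(b)}{|b|}\Big].
\]
By \eqref{eq:ode}, $(wk)'=w/\tau$, so the integral equals $w(y)k(y)-w(b)k(b)$.

Finally, let $b$ decrease to $-v/c$ if $c>0$, and to $-\infty$ otherwise. In either case $w(b)\to0$, while $0<k(b)\le k(y)$. Using \eqref{eq:ode} once more, we see that the limiting value of $P$ is
\[
1+\frac{\tau(t)}{\tau(y)}+m_*k(y)=1+tk(y)+\tau(t)\,\frac{1+yk(y)}{\tau(y)}=\frac1{Q(t)} .
\]
This completes the proof of Theorem~\ref{thm:exact}. \qed

\end{document}
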